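\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\gg{\mathfrak{g}}
\def\gk{\mathfrak{k}}
\def\gp{\mathfrak{p}}
\def\gt{\mathfrak{t}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\U{\mathrm{U}}
\def\Spin{\mathrm{Spin}}
\def\hf{\tfrac12}
\def\tA{\widetilde A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The first Dirac eigenvalue on outer generalized symmetric spaces]
{The First Eigenvalue of the Dirac Operator on Compact Outer Generalized Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the fixed group of an outer automorphism of a compact, simple, simply connected Lie group $G$. For involutions, the first Dirac eigenvalue of $G/K$ was studied by Milhorat. We treat automorphisms of every finite order: whenever $G/K$ is spin, we give in closed form the first eigenvalue of Kostant's Dirac operator, which is the Riemannian one in the symmetric case. This also corrects the value given earlier for the odd-dimensional real Grassmannians. For $\SU(n)$ we settle the inner automorphisms too.
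\end{abstract}

\maketitle

\section{Introduction}

There are few compact manifolds on which the first eigenvalue of the Dirac operator is known exactly. For the symmetric spaces $G/K$ of type I, J.-L.~Milhorat obtained a general formula when the involution $\sigma$ defining $K$ is inner \cite{Mil05,Mil06}, and a table of values when it is outer \cite{Mil19}. The purpose of this paper is to remove the hypothesis $\sigma^2=1$ from the latter result.

Let $G$ be compact, simple and simply connected, and let $\sigma\neq1$ be an automorphism of finite order. Its fixed group $K$ is connected, and $G/K$ is called a \emph{generalized symmetric space} \cite{WG}. All metrics come from the negative of the Killing form of $G$. Let $(Z_i)$ be an orthonormal basis of $\gp=\gk^\perp$. If $G/K$ is spin, Kostant's Dirac operator \cite{Kos} is, in the conventions of \cite{Agr},
\[
D\psi=\sum_i Z_i\cdot Z_i(\psi)+\gamma\cdot\psi,\qquad
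\gamma=\frac12\sum_{i<j<k}\langle[Z_i,Z_j],Z_k\rangle\,Z_iZ_jZ_k .
\]
On a symmetric space $\gamma=0$, and $D$ is the Riemannian Dirac operator. Let $\lambda_1^2$ be the lowest eigenvalue of $D^2$, and let $\delta_G,\delta_K$ be the half-sums of positive roots. I.~Agricola \cite{Agr} deduced from Kostant's formula for $D^2$ that
\[
\lambda_1^2=\|\delta_G\|^2-\|\delta_K\|^2+c,\qquad c\geq0,
\]
where $c=0$ exactly when there is a nonzero invariant spinor. D.~Artacho and U.~Semmelmann \cite{AS} characterized the full flag manifolds with this property. To compute $c$ one needs the smallest constituents of the spin representation of $K$. Parthasarathy's decomposition \cite{Par} of that representation, and its extension to outer involutions \cite{Pan}, apply only to symmetric spaces.

We use the following notation. Given integers $a_1\geq\dots\geq a_\ell\geq1$, with $\ell\geq 0$, put $\U(\mathbf a)=\prod_j\U(a_j)$ and $s=\sum_ja_j$. Put also
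\[
\Phi(P,Q;x)=PQ\,(x+P-Q)-\tfrac23P(P^2-1).
\]
By Kac's classification \cite[\S8.6]{Kac}, the theorem below covers all outer $\sigma$.

\begin{thm}\label{main}
Let $\sigma$ be outer.

\smallskip\noindent\textup{(A)} Let $G=\SU(n)$, $n\geq3$, and $K=\SO(p)\times\Sp(q)\times\U(\mathbf a)$, where $n=p+2q+2s$. Then $G/K$ is spin if and only if all $a_j$ are odd and $p$ is even or equal to $1$. Put
\[
m=\lfloor p/2\rfloor,\qquad k=\max(0,\;3m-n,\;3q-1-n).
\]
Let $\varepsilon=0$ if $n$ is odd. If $n$ is even, let $\varepsilon\in\{0,1\}$ be the parity of $\binom{k+1}2+\binom{m+1}2+\binom q2+\ell$. With $o=\lceil k/2\rceil+\varepsilon$,
\[
c=\frac1{2n}\left(\frac{k(k+1)(6n-2k-1)}{12}+\varepsilon\big(n-2k-\hf\big)+\frac{o(n-2o)}{2n}\right).
\]

\noindent\textup{(D)} Let $G=\Spin(2N)$, $N\geq3$, and let $K$ be locally $\SO(2p+1)\times\SO(2q+1)\times\U(\mathbf a)$, where $p\leq q$ and $N=p+q+s+1$. Then $G/K$ is spin if and only if either all $a_j$ are even (put $\eta=\hf$), or $p=q=0$ and all $a_j$ are odd (put $\eta=0$). Let
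\[
(P,Q)=\begin{cases}(p-s,\,q-s)&\text{if }p>s,\\
(k,k)&\text{if }\ell\geq1\text{ and }k:=\lfloor(3a_1-1)/2\rfloor-N>0,\\
(0,0)&\text{otherwise.}\end{cases}
\]
Then
\[
c=\frac{\Phi(P,Q;2N-1+2\eta)+\eta N(N-1+\eta)}{4(N-1)} .
\]

\noindent\textup{(E)} For $G=\mathrm E_6$, and for $G=\Spin(8)$ with $\sigma$ of order three modulo inner automorphisms, the spin spaces and the values of $c$ are as follows. A tilde marks short roots.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|}
\hline
$G$&Root system of $K$&$c$\\ \hline
$\mathrm E_6$&$F_4$&$20/9$\\ \hline
$\mathrm E_6$&$C_4$&$85/18$\\ \hline
$\mathrm E_6$&$\tA_1+B_3,\ \ \tA_2+A_2,\ \ \tA_3+A_1,$&$0$\\
&$C_3,\ \ 2\tA_1+A_1,\ \ \tA_2,\ \ A_2,\ \ \emptyset$&\\ \hline
$\Spin(8)$&$G_2,\ \ \tA_2,\ \ \tA_1+A_1,\ \ \emptyset$&$0$\\ \hline
\end{tabular}
\end{center}
\end{thm}

The same method applies to the complex flag manifolds, so that every automorphism of $\SU(n)$ is covered.

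\begin{thm}\label{flag}
Let $G=\SU(n)$ and $K=\mathrm S(\U(\mathbf a))$, with $\ell\geq2$. Then $G/K$ is spin if and only if the $a_j$ have the same parity. Put $s'=a_3+\dots+a_\ell$, and let $\eta$ be the fractional part of $(a_2-s')/2$. Put $(P,Q)=\big(\lfloor\frac{a_2-s'}2\rfloor,\lfloor\frac{a_1-s'}2\rfloor\big)$ if $a_2\geq s'+2$, and $(P,Q)=(0,0)$ otherwise. Then
\[
c=\frac{\Phi(P,Q;n+2\eta)}{n}+\frac{\eta\,(n+1)}4 .
\]
\end{thm}

If $\sigma^2=1$, then $\|\delta_G\|^2-\|\delta_K\|^2=\dim\gp/16$, and Theorem~\ref{main} returns four of the five rows of the table in \cite{Mil19}. For the Grassmannians ($s=0$ in (D)) it gives instead
\[
\lambda_1^2=\frac{8pq(2p+q+1)+(2p+2q+1)^2-\frac83\,p(p^2-1)}{16(p+q)} .
\]
The need for a correction is visible at $p=q=1$. The Grassmannian row of \cite{Mil19} gives $49/32$, whereas its row for the same space $\SU(4)/\SO(4)$ gives our value $57/32$. Moreover, for $p\geq2$ the weight selected there is not the minimal one.

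We do not decompose the spin representation. The lower bounds come from a single symmetric piece of $\gp$, whose spin weights can be cancelled only to a limited extent by the rest of $\gp$. The main work is to show that the largest conceivable cancellation really takes place. The last step, lifting a weight of $K$ to a shortest weight of $G$, follows \cite{Mil19}.

Inner automorphisms of groups other than $\SU(n)$ are not treated. For the Riemannian Dirac operator of a non-symmetric space we obtain only the bounds of Remark~\ref{LC}.

\section{Preliminaries for the proof}

\subsection{Spectrum of the Dirac operator}
Let $\Sigma$ be the spin representation of $K$ attached to $\gp$, and let $V_\mu$ be the irreducible $G$-module with highest weight $\mu$. For any weight put $c(\mu)=\langle\mu,\mu+2\delta_G\rangle$. By \cite[Theorem 2.13]{Kos} (see also \cite{Agr}), $D^2$ is the Casimir operator of $G$ plus $\|\delta_G\|^2-\|\delta_K\|^2$. Frobenius reciprocity gives
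\begin{equation}\label{cmin}
c=\min\{c(\mu)\;;\;\mathrm{Hom}_K(V_\mu,\Sigma)\neq0\}.
\end{equation}

\begin{remark}\label{LC}\upshape
The Riemannian Dirac operator is $D+\gamma/2$. By Kostant's formula for the trivial module, $\gamma^2$ acts on a constituent of $\Sigma$ with highest weight $\nu$ by $\|\delta_G\|^2-\|\nu+\delta_K\|^2\leq\lambda_1^2$. So the first Riemannian eigenvalue has absolute value between $\frac12|\lambda_1|$ and $\frac32|\lambda_1|$.
\end{remark}

\subsection{Generalized symmetric spaces}
We recall some facts from \cite[Chapter 8]{Kac}. Up to conjugacy, $\sigma$ is the product of a diagram automorphism, with fixed group $K_0$, and of a conjugation by an element of a maximal torus $T_K$ of $K_0$. This torus is also maximal in $K$, and its centralizer $T$ is a maximal torus of $G$. In the outer cases $K_0$ is $\Sp(n/2)$ or $\SO(n)$ (for $n$ even or odd), $\Spin(2N-1)$, $\mathrm F_4$ or $\mathrm G_2$. In the inner case $K_0=G$. The Weyl group $\mathcal W_0$ of $K_0$ is a subgroup of that of $G$.

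Positive roots are always defined by a generic element of $\gt_K$. Then $\delta_G$ vanishes on the orthogonal complement of $\gt_K$ in $\gt$. The half-sum of the positive weights of $\gp$ is $\delta_G-\delta_K$. Hence \emph{$G/K$ is spin if and only if $\delta_K$ is a character of $T_K$.}

We say that a weight \emph{occurs} in a module if it is an extremal weight of an irreducible constituent, that is, a Weyl conjugate of its highest weight. We write $\succeq$ for the dominance order of $K_0$.

\begin{prop}\label{red}
Let $\mu_0$ be a dominant weight of $G$ and $\nu$ its restriction to $T_K$. Suppose that
\begin{enumerate}
\item[(i)] $\mu_0$ has minimal norm among the weights of $T$ that restrict to $\nu$;
\item[(ii)] every weight occurring in $\Sigma$ has its $K_0$-dominant conjugate $\succeq\nu$;
\item[(iii)] $\mathrm{Hom}_K(V_{\mu_0},\Sigma)\neq0$.
\end{enumerate}
Then $c=c(\mu_0)$. Condition \textup{(iii)} holds if some $w\nu$, $w\in\mathcal W_0$, occurs in $\Sigma$.
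\end{prop}

\begin{proof}
Let $\mathrm{Hom}_K(V_\mu,\Sigma)\neq0$. By (ii), the $K_0$-module $V_\mu$ has a dominant weight $\succeq\nu$, so it has the weight $\nu$. This is the restriction of a $T$-weight $\mu'$ of $V_\mu$. By \cite[13.4]{Hum} and (i),
\[
c(\mu)\geq c(\mu')=\|\mu'\|^2+2\langle\nu,\delta_G\rangle\geq c(\mu_0).
\]
Now use \eqref{cmin}. For the last statement, move the element of $\gt_K$ that defines positivity by $w$. A vector of weight $w\mu_0$ is then a highest vector for $G$, hence for $K$.
\end{proof}

\subsection{Weights of the spin representation of $K$}
We pass to finite covers without comment. For an orthogonal module $A$, let $\Sigma(A)$ be its spin module. It is self-dual. Only its set of constituents matters to us, and this depends only on the nonzero weights of $A$. With that convention,
\[
\Sigma(A\oplus B)=\Sigma(A)\otimes\Sigma(B),\qquad \Sigma(A\oplus A^*)=\Lambda A\otimes(\det A)^{-1/2}.
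\]
For a partition $\alpha$, let $\alpha'$ be its transpose and $S_\alpha$ the Schur functor. We use the following known facts on compact connected groups.

\begin{description}
\item[F1] Let $L\subset\widetilde L$. The pairs of highest weights $(\mu,\nu)$ such that the $\widetilde L$-module $\mu$ contains the $L$-module $\nu$ form a semigroup. (Multiply highest vectors in the Borel--Weil realization.) This applies in particular to tensor products.
\item[F2] If $\nu$ occurs in $A$ and $\nu'$ occurs in $B$, then $\nu+\nu'$ occurs in $A\otimes B$. This is the PRV theorem of Kumar \cite{Kum} and Mathieu \cite{Mat}.
\item[F3] Every highest weight of $A\otimes B$ is a highest weight of $A$ plus a weight of $B$.
\item[F4] $\Lambda(A\otimes B)=\bigoplus_\alpha S_\alpha A\otimes S_{\alpha'}B$, see \cite{How}.
\item[F5] For a symmetric pair, the highest weights of $\Sigma$ are the $w\delta_G-\delta_K$, where $w\in\mathcal W_0$ and $w\delta_G$ is $K$-dominant \cite{Par,Pan}.
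\end{description}

The next lemma is a consequence of Howe duality and is proved in the Appendix.

\begin{lem}\label{pair}
Let $F$ be the irreducible $\U(2r)$-module with extremal weight $(x_1,y_1,\dots,x_r,y_r)$, where the entries are nonnegative integers. Put $d_i=|x_i-y_i|$, and let $z\in\bZ^r$ satisfy $z_i\equiv d_i \pmod 2$. Then $z$ occurs in the restriction of $F$
\begin{enumerate}
\item to $\Sp(r)$, if $z_i=d_i$ for all $i$;
\item to $\SO(2r)$, if $0<z_i\leq d_i$ for all $i$;
\item to $\U(r)$, acting on $\bC^r\oplus\bC^{r*}$, if $|z_i|\leq d_i$ for all $i$.
\end{enumerate}
\end{lem}

We write $\varpi_h=e_1+\dots+e_h$, a column of length $h$, and $\pi_d=\varpi_1+\dots+\varpi_d=(d,\dots,2,1,0,\dots)$. For $0\leq P\leq Q$, let $\nu(P,Q)$ be the partition with columns of lengths $P+Q+1-2j$, $1\leq j\leq P$. Its rows are $P$, taken $Q-P+1$ times, followed by $P-1,P-1,\dots,1,1$. Summing over the columns gives
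\begin{equation}\label{Phi}
\sum_i\nu_i(\nu_i+x+1-2i)=\Phi(P,Q;x),\qquad \nu=\nu(P,Q).
\end{equation}

Finally, let $U=\bC^a$. Apply \textbf{F5} to $\SO(2a)/\U(a)$, giving alternating signs to the entries of $\delta_{\SO(2a)}$. We find that $\Sigma(\Lambda^2U\oplus\Lambda^2U^*)$ has the highest weight $\kappa_a$ whose entries are
\[
\tfrac{a-1}2,\ \tfrac{a-3}2,\ \dots,\ -\tfrac{a-3}2,
\]
together with one more entry, equal to $\hf$ if $a$ is even and to $0$ if $a$ is odd.

\section{The spaces $\SU(n)/\big(\SO(p)\times\Sp(q)\times\U(\mathbf a)\big)$}

The characters of $T_K$ form the lattice $\bZ^r$, $r=\lfloor n/2\rfloor$. A weight $\mu$ of $G$ restricts to $(\mu_i-\mu_{n+1-i})_{i\leq r}$. The condition $\delta_K\in\bZ^r$ is the spin condition of (A), and we assume it.

\subsection{Highest weights of the spin representation of $K$}
The space $\bC^n$ is a sum of \emph{blocks} $W_j$. These are $\bC^p$, $\bC^{2q}$, and a space $U\oplus U^*$ for each unitary factor. Up to trivial summands, $\gp_\bC$ consists of two copies of $W_i\otimes W_j$ for each $i<j$, and of one term for each block. These terms are respectively
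\[
S^2\bC^p,\qquad \Lambda^2\bC^{2q},\qquad \mathfrak{gl}(U)\oplus(S^2U\oplus S^2U^*)\oplus(\Lambda^2U\oplus\Lambda^2U^*).
\]
Calling their spin modules $\Sigma_j$, we have
\begin{equation}\label{prodA}
\Sigma=\bigotimes_j\Sigma_j\otimes\bigotimes_{i<j}\Lambda(W_i\otimes W_j).
\end{equation}
By \textbf{F5}, or by \cite{Mil19}, the highest weights of $\Sigma_j$ are $(m,\dots,2,\pm1)$ for $\SO(2m)$, and $\pi_{q-1}$ for $\Sp(q)$.

\begin{lem}\label{Ublock}
For a factor $\U(2b+1)$, the weights $\pm e_1$ occur in $\Sigma_j$.
\end{lem}

\begin{proof}
Let $\varpi_h^*$ be the highest weight of $\Lambda^hU^*$, and let $\delta=\sum_{h\leq b}(\varpi_h+\varpi_h^*)=(b,\dots,-b)$. The three tensor factors of $\Sigma_j$ contain the highest weights $\delta$, $\delta+\varpi_{b+1}$ and $\delta-\varpi_b$. The second comes from \textbf{F5} for $\Sp(2b+1)/\U(2b+1)$ with alternating signs, and the third is dual to $\kappa_{2b+1}$. This triple of weights is the sum of the triples
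\begin{gather*}
(\varpi_h,\varpi_h^*,0),\quad(0,\varpi_h,\varpi_h^*),\quad(\varpi_h^*,0,\varpi_h)\qquad(h<b),\\
(\varpi_b,\varpi_b^*,0),\quad(\varpi_b^*,\varpi_b,0),\quad(0,\varpi_{b+1},\varpi_b^*).
\end{gather*}
The tensor product given by the last triple contains $U$, and all the others contain invariants. Apply \textbf{F1} and self-duality.
\end{proof}

If $n$ is even, all weights of $\gp$ have even coordinate sum. So all weights of $\Sigma$ have coordinate sums of one parity. By \eqref{prodA} it is the parity of $\binom{m+1}2+\binom q2+\ell$, which is also that of the coordinate sum of
\[
\nu:=(k,k-1,\dots,1,\varepsilon,0,\dots,0).
\]

We single out a block $W_0$. If $m\geq\max(1,q-1)$, let $W_0=\bC^{2m}$ and $d=m$. Otherwise let $W_0=\bC^{2q}$ and $d=\max(q-1,0)$. With $w=n-\dim W_0$, one has $k=\max(d-w,0)$.

\begin{prop}\label{upA}
A signed permutation of $\nu$ occurs in $\Sigma$.
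\end{prop}

\begin{proof}
We choose an occurring weight in each factor of \eqref{prodA} and add these weights, using \textbf{F2}.

\emph{Step 1: the block $W_0$.} Give each other block $W_j$ a number $\dim W_j$ of slots, so that there are $w$ slots in all. Write $d,d-1,\dots,k+1$ in successive slots and $0$ in any slots left over. If both $\bC^{2m}$ and $\bC^{2q}$ are nonzero, begin with the slots of the one that is not $W_0$. For a slot containing $h$, choose a number $x\in\{h,\dim W_0-h\}$. Then $\Lambda^xW_0$ contains the highest weight $\varpi_h$.

By \textbf{F4}, $\Lambda(W_0\otimes W_j)$ contains $F'_j\otimes F_j$. Here $F_j$ is the $\U(W_j)$-module whose extremal weight is the list of the numbers $x$ of that block, and $F'_j$ has these numbers as column lengths. By \textbf{F1}, the sum of the corresponding $\varpi_h$ occurs in $F'_j$. So does its negative, since $F_j'$ is a module for $\Sp(q)$ or $\mathrm O(2m)$. Adding the weight $\pi_d$ from $\Sigma_0$, we obtain $\pi_d-\sum_{h=k+1}^d\varpi_h=\pi_k$ on $W_0$.

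\emph{Step 2: for suitable choices of the $x$, either $0$ or some $\pm e_i$ occurs in $F_j\otimes\Sigma_j$.} There is nothing to prove for a block of dimension one.

(a) \emph{Unitary blocks.} Take any $x$. Pair these numbers so that at most one pair has odd difference. By Lemma~\ref{pair}(3), $0$ or $e_1$ occurs in $F_j$. Conclude with Lemma~\ref{Ublock}.

(b) \emph{The block $\bC^{2q}$, when $W_0=\bC^{2m}$.} Take $x=h$ in every slot. On $\SU(2q)$, the highest weight of $F_j$ is then the sum of those of $\Lambda^h\bC^{2q}$ for $1\leq h\leq H$, where $H=\min(m,2q-1)\geq q-1$. Under $\Sp(q)$, the module $\Lambda^h\bC^{2q}$ contains $\varpi_h$ if $h\leq q$, contains $0$ if $h$ is even, and contains $\varpi_1$ if $h$ is odd.

Arrange the odd numbers of $[q,H]$ in nested pairs, leaving at most one out. The $i$-th pair $h<h'$, counted from the inside, satisfies $h'-h\geq2i$. Also $i\leq(q+1)/4$, whence $q\geq3$ and $2i\leq q-1$. The $\U(2q)$-weight $\varpi_h+\varpi_{h'}$ has $h$ entries $2$, $h'-h$ entries $1$, and $2q-h'$ entries $0$. Form $2i-1$ pairs $(2,1)$ and one pair $(1,0)$. Each value then remains an even number of times, and we pair equal values. By Lemma~\ref{pair}(1), this $\U(2q)$-module contains the $\Sp(q)$-weight $\varpi_{2i}$.

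Now apply \textbf{F1} with the following choices. The $i$-th pair contributes $\varpi_{2i}$, and in exchange $h=2i$ contributes $0$. Every other $h<q$ contributes $\varpi_h$. The even $h\geq q$ contribute $0$, and the unpaired odd number, if any, contributes $\varpi_1$. So $\pi_{q-1}$ or $\pi_{q-1}+e_1$ occurs in $F_j$. Add $-\pi_{q-1}$ from $\Sigma_j$.

(c) \emph{The block $\bC^{2m}$, when $W_0=\bC^{2q}$.} Here $m<q-1$. Write the content of each slot as $q-t$, so that $x=q\pm t$. The values of $t$ are $1,\dots,m$ and $m$ further positive integers $t_1,\dots,t_m$. Number the latter so that the odd ones are $t_1,\dots,t_g$. Choose the pairs $(q+i,q-t_i)$, with differences $i+t_i$.

In Lemma~\ref{pair}(2), take $z_i=i$ for $i>g$. For $i\leq g$, take $z_i=i+1$ if $i$ is odd and $z_i=i-1$ if $i$ is even. Then $z$ is a permutation of $\pi_m$, increased by one $e_i$ if $g$ is odd. Every signed permutation of $\pi_m$ occurs in $\Sigma_j$, which proves the claim.

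\emph{Step 3: the remaining unit vectors.} The factors $\Lambda(W_i\otimes W_j)$ with $i,j\neq0$ are still unused. Each contains invariants, and contains $W_i\otimes W_j$. So the unit vectors left by Step 2 can be cancelled two at a time. If $p=1$, they can be cancelled one at a time, by means of the block $\bC^p$. We end with $\pi_k$ on $W_0$ and at most one unit vector on another block, and with none if $n$ is odd. If $n$ is even, the parity found above shows that the unit vector is present exactly when $\varepsilon=1$.
\end{proof}

\subsection{The first eigenvalue of the Dirac operator}
We check condition (ii) of Proposition~\ref{red}. In the product of the factors of \eqref{prodA} other than $\Sigma_0$, every $W_0$-coordinate of every weight has absolute value at most $w$. Let $u$ be the list of absolute values of a weight occurring in $\Sigma$, in decreasing order. By \textbf{F3}, $u_i\geq k+1-i$ for $i\leq k$. If $\varepsilon=1$, parity excludes $u=\pi_k$. Thus all partial sums of $u$ are at least those of $\nu$, and the totals have the same parity when $n$ is even. This means $u\succeq\nu$.

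Next, let $\mu\in\bZ^n$ restrict to $\nu$. The numbers $v_i=\mu_i+\mu_{n+1-i}$ satisfy $v_i\equiv\nu_i\pmod 2$, so exactly $o$ of them are odd. We have
\[
2n\|\mu\|^2=\frac12\sum\nu_i^2+\min_{x\in\bR}\Big(\frac12\sum_{i\leq r}(v_i-x)^2+\frac14(2\mu_{r+1}-x)^2\Big),
\]
where the last term is present only for odd $n$. If $x$ is at distance $\theta$ from $2\bZ$, the bracket is at least
\[
\hf\,o\,(1-\theta)^2+\hf\big(\tfrac n2-o\big)\theta^2\geq\frac{o(n-2o)}{2n}.
\]
The bound is attained by the dominant weight $\mu_0$ with entries $\lceil\nu_i/2\rceil$ in place $i$ and $-\lfloor\nu_i/2\rfloor$ in place $n+1-i$, and with middle entry $0$ if $n$ is odd. By Propositions~\ref{red} and~\ref{upA},
\[
2n\,c=\sum_i\nu_i\big(\hf\nu_i+n+1-2i\big)+\frac{o(n-2o)}{2n}.
\]
Evaluating the sum proves (A).

\section{The spaces $\SO(2N)/\big(\SO(2p+1)\times\SO(2q+1)\times\U(\mathbf a)\big)$}

We work with $G=\Spin(2N)$. The characters of $T_K$ are the vectors of $\bZ^{N-1}\cup(\hf+\bZ)^{N-1}$, which gives the spin condition of (D). Under this condition, all coordinates of all weights of $\Sigma$ lie in $\eta+\bZ$.

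Put $k_j=\lfloor(a_j-1)/2\rfloor-(N-a_j)$. If $k_j>0$, then $a_j>2N/3$. So at most one of the pairs $(p-s,q-s)$ and $(k_j,k_j)$ has a positive first entry. The pair $(P,Q)$ is that one, or $(0,0)$ if there is none. Write $\nu=\nu(P,Q)$ and
\[
\mu_0=(\nu_1+\eta,\dots,\nu_{N-1}+\eta,\;\eta).
\]

\subsection{Highest weights of the spin representation of $K$}

\begin{lem}\label{lowD}
For every weight occurring in $\Sigma$ and every $R\leq N-1$, the $R$ largest absolute values of the coordinates have sum at least $\sum_{i\leq R}(\nu_i+\eta)$.
\end{lem}

\begin{proof}
All the absolute values are at least $\eta$. So we may assume $P>0$ and $R\leq P+Q-1$. Write $\gp=\gp_1\oplus\gp_2$ as follows. If $p>s$, let $\gp_1=\bR^{2p+1}\otimes\bR^{2q+1}$ and $t=s$. Otherwise let $\gp_1=\mathfrak{so}(2a_1)/\mathfrak u(a_1)$ and $t=N-a_1$. In both cases $\gp_1$ is the isotropy module of a symmetric pair $(G_1,K_1)$. The $K_1$-coordinates of the weights of $\Sigma(\gp_2)$ have absolute value at most $t$.

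Take a highest weight $w\delta_{G_1}-\delta_{K_1}$ of $\Sigma(\gp_1)$. Consider the $R$ places where $w\delta_{G_1}$ is largest in absolute value. The absolute values of our weight at these places add up to at least the sum of the first $R$ entries of $\delta_{G_1}-\delta^\downarrow$, where $\delta^\downarrow$ lists the absolute values of $\delta_{K_1}$ in decreasing order. In the two cases, $\delta_{G_1}-\delta^\downarrow$ is
\[
\nu(p,q)+(\hf,\dots,\hf)\qquad\text{and}\qquad\big(\tfrac{a_1-1}2,\tfrac{a_1-3}2,\tfrac{a_1-3}2,\tfrac{a_1-5}2,\tfrac{a_1-5}2,\dots\big).
\]
Its $i$-th entry is $\nu_i+\eta+t$ for $i\leq P+Q-1$. Conclude by \textbf{F3}.
\end{proof}

The constructions rest on the following form of \textbf{F4}. Let $U=\bC^a$, and let $W$ be an orthogonal module of dimension $2t$. Let $y\in\bZ^a$ with $|y_i|\leq t$, and let $E_y$ be the $\U(a)$-module with extremal weight $y$. Then
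\begin{equation}\label{cols}
\Sigma\big((U\oplus U^*)\otimes W\big)=\Lambda(U\otimes W)\otimes(\det U)^{-t}\ \supset\ E_y\otimes F(y),
\end{equation}
where $F(y)$ is the $\U(W)$-module with columns of lengths $t+y_i$. Its $2t$ rows form the pairs $\big(\#\{i:y_i\geq h\},\,\#\{i:y_i>-h\}\big)$ for $1\leq h\leq t$. The $h$-th pair has difference $\#\{i:|y_i|<h\}$.

\begin{prop}\label{even}
If all $a_j$ are even, then $\mathrm{Hom}_K(V_{\mu_0},\Sigma)\neq0$.
\end{prop}

\begin{proof}
For a partition $\alpha$ with fewer than $N$ rows, let $V^N(\alpha)$ be the sum of the two modules with highest weights $(\alpha_1+\hf,\dots,\alpha_{N-1}+\hf,\pm\hf)$. They are exchanged by $\sigma$, so they agree on $K$. We show by induction on $\ell$, for all $N\geq1$, that $V^N(\nu)$ and $\Sigma$ have a common constituent. For $\ell=0$, a signed permutation of $\nu(p,q)+(\hf,\dots,\hf)$ occurs in $\Sigma$ by \textbf{F5}, and the last statement of Proposition~\ref{red} applies. (For $N=1$, $K$ is trivial.)

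Let $K=K'\times\U(2b)$ locally, with $K'\subset\Spin(2t)$ and $t=N-2b$. Then
\[
\Sigma=\Sigma'\otimes\Sigma(\Lambda^2U\oplus\Lambda^2U^*)\otimes\Sigma\big((U\oplus U^*)\otimes\bC^{2t}\big),
\]
where $\Sigma'$ is the spin module of $\Spin(2t)/K'$. Let $\alpha$ be the partition attached to that space, and let $h_1,h_2,\dots$ be its column lengths. They satisfy $h_1\leq t-1$ and decrease strictly until they vanish. In particular $h_{2j+1}\leq t-j$ for $0\leq j\leq t$.

Put $b_0=\min(b,t+1)$ and $\kappa=\kappa_{2b}$. The entries of $\kappa_{2b_0}$ form a sublist of $\kappa$. Group this sublist in consecutive pairs. Each pair is $(x+\hf,x-\hf)$ for an integer $x$, or else is $(\hf,\hf)$, in which case we put $x=0$. The numbers $|x|$ are $0,1,\dots,b_0-1$, once each. Set $y_i=-x$ on each pair, and $y_i=-t\,\mathrm{sign}(\kappa_i)$ on the other entries. Then
\begin{equation}\label{resid}
|\kappa_i+y_i|=\max(|\kappa_i|-t,\hf).
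\end{equation}

Apart from empty or full columns, $F(y)$ has two columns of length $t-x$ for each pair. By Littlewood's restriction rule (see \cite{How}) and duality, the module with just these two columns contains the $\SO(2t)$-weight $2\varpi_h$ for every $h\leq t-|x|$. By \textbf{F1}, $F(y)$ contains the module $V_\tau$, where
\[
\tau=\sum_{j=0}^{b_0-1}2\varpi_{h_{2j+1}}.
\]

Write $\alpha=\alpha_0+\beta$, where $\alpha_0$ consists of the first $2b_0$ columns. The intervals $(h_{2j+2},h_{2j+1}]$ are disjoint, so all entries of $\tau-\alpha_0$ are $0$ or $1$. By \textbf{F2}, $V_\tau\otimes V^t(0)\supset V^t(\alpha_0)$. By \textbf{F1}, it follows that $V_\tau\otimes V^t(\beta)\supset V^t(\alpha)$. Since $V_\tau$ is self-dual, the induction hypothesis shows that $V^t(\beta)$ and $V_\tau\otimes\Sigma'$ share a $K'$-constituent. By \eqref{cols} and \textbf{F2}, $\Sigma$ therefore shares a $K$-constituent with $E_{\kappa+y}\otimes V^t(\beta)$.

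It remains to see that this module lies in $V^N(\nu)$.
\begin{itemize}
\item If $b\leq t+1$, all the numbers \eqref{resid} equal $\hf$, and the new factor has $k_j\leq 0$. Passing from $K'$ to $K$ lowers each of the other candidates for $(P,Q)$ by $(2b,2b)$, which deletes $2b$ columns. So $\beta=\nu$.
\item If $b>t+1$, then $\beta=0$ and $P=Q=b-1-t$. The numbers \eqref{resid} are the $\nu_i+\hf$.
\end{itemize}
In both cases, the extremal weights of the two summands of $E_{\kappa+y}\otimes V^t(\beta)$ are extremal weights of summands of $V^N(\nu)$. As $\U(2b)\times\Spin(2t)$ has maximal rank, they occur in the restriction of $V^N(\nu)$.
\end{proof}

\begin{prop}\label{odd}
If $p=q=0$ and all $a_j$ are odd, a signed permutation of $\nu$ occurs in $\Sigma$.
\end{prop}

\begin{proof}
Let $U_j=\bC^{a_j}$ and $W_j=U_j\oplus U_j^*$. Up to a trivial summand, $\gp_\bC$ is the sum of the modules
\[
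\Lambda^2U_j\oplus\Lambda^2U_j^*,\qquad W_j\otimes\bC^2,\qquad W_i\otimes W_j\quad(i<j),
\]
where $K$ acts trivially on $\bC^2$. Again we add occurring weights by \textbf{F2}.

Put $\kappa=\kappa_{a_1}$ and $t=N-a_1=1+\sum_{j\geq2}a_j$. For $1\leq h\leq t$, let $y^h$ have the entry $-\mathrm{sign}(\kappa_i)$ where $|\kappa_i|\geq h$, and $0$ elsewhere. Assign one index $h$ to $\bC^2$, and $a_j$ indices to each $W_j$ with $j\geq2$, using every index once. Apply \eqref{cols} to $W_1\otimes\bC^2$ and to each $W_1\otimes W_j$, with $y$ the sum of the assigned $y^h$. The total weight on $\U(a_1)$ is $\kappa+\sum_hy^h$. Its absolute values $\max(|\kappa_i|-t,0)$ are the rows of $\nu$.

We must reach the weight $0$ on each $\U(a_j)$ with $j\geq2$. For $2\leq i<j$, apply \eqref{cols} to $W_i\otimes W_j$ with $U=U_i$ and $y=0$. The rows of $F(0)$ are $0$ and $a_i$, each taken $a_j$ times. Pair equal rows, except for one pair. By Lemma~\ref{pair}(3), both weights $\pm e_1$ of $\U(a_j)$ occur. Alternate the signs as $i$ varies, and add $\kappa_{a_j}$, arranged by increasing absolute value. This gives a weight $v$ of $\U(a_j)$ with $|v_g|\leq g$ for all $g$.

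Let $h_1<\dots<h_{a_j}$ be the indices assigned to $W_j$. In the module $F(y)$ coming from $W_1\otimes W_j$, the $g$-th pair of rows has difference
\[
\#\{i:|\kappa_i|<h_g\}=\min(2h_g,a_1)\geq g.
\]
By Lemma~\ref{pair}(3), some $z$ with $|v_g+z_g|\leq1$ for all $g$ occurs in $F(y)$. Finally, $-(v+z)$ occurs in $\Sigma(W_j\otimes\bC^2)$ by \eqref{cols}.
\end{proof}

\subsection{The first eigenvalue of the Dirac operator}
Restriction to $T_K$ deletes the last coordinate. For a weight with the same restriction as $\mu_0$, that coordinate lies in $\eta+\bZ$, so condition (i) of Proposition~\ref{red} holds. Lemma~\ref{lowD} gives (ii), and Propositions~\ref{even} and~\ref{odd} give (iii). Therefore
\[
4(N-1)\,c=\sum_{i=1}^N(\nu_i+\eta)(\nu_i+\eta+2N-2i),
\]
and \eqref{Phi} proves (D).

\section{The outer spaces $\mathrm E_6/K$}

\subsection{Sets of roots}
The nonzero $T_K$-weights of $\gg$ are the roots of $F_4$. The short roots $\pm e_i\pm e_j$ have multiplicity two. The long roots $\pm2e_i$ and $(\pm1,\pm1,\pm1,\pm1)$ have multiplicity one. By \cite[\S8.6]{Kac}, the simple roots of $K$ form a proper subset of the chain
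\begin{gather*}
\alpha_0=e_1-e_2,\quad\alpha_1=e_2-e_3,\quad\alpha_2=e_3-e_4,\\
\alpha_3=2e_4,\quad\alpha_4=-(1,1,1,1),
\end{gather*}
in which $\alpha_1,\dots,\alpha_4$ are the simple roots of $K_0$. The root system of $K$ determines the weights of $\gp$, and hence $\Sigma$.

The character lattice of $T_K$ is even for the standard norm $|\cdot|$. So $G/K$ can be spin only if $|\delta_K|^2\in2\bZ$. This number is additive over the components, with the values
\[
\begin{array}{c|cccccccccc}
&\tA_1&\tA_2&\tA_3&A_1&A_2&B_2&B_3&C_3&C_4&F_4\\ \hline
|\delta|^2&1/2&2&5&1&4&5&35/2&14&30&78
\end{array}
\]
This excludes $\tA_1$, $A_1$, $2\tA_1$, $\tA_1+A_1$, $B_2$, $\tA_3$, $\tA_2+A_1$, $\tA_1+A_2$, $\tA_1+B_2$ and $B_3$. The ten systems of (E) remain. In each of them we shall find a weight of $\Sigma$ in the lattice, so all ten are spin.

\subsection{Highest weights of the spin representation of $K$}

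\begin{prop}
In the eight cases other than $F_4$ and $C_4$, the module $\Sigma$ has a nonzero invariant. Hence $c=0$.
\end{prop}

\begin{proof}
The decompositions of $\gp_\bC$ below are read off from the weights.

\emph{Case $\tA_1+B_3$.} Under $\Spin(7)\times\Spin(3)$, $\gp_\bC=(\bC^7\otimes\bC^3)\oplus2(\bC^8\otimes\bC^2)$. By \textbf{F5}, $\Sigma(\bC^7\otimes\bC^3)$ contains the self-dual module $\bC^8\otimes S^7\bC^2$. By \textbf{F4}, so does $\Lambda^7(\bC^8\otimes\bC^2)$.

\emph{Case $\tA_2+A_2$.} Let $U,U'$ be the standard modules of the two factors. Then $\gp_\bC=\mathfrak{sl}(U)\oplus A\oplus A^*$ with $A=U\otimes U\otimes U'$, and $\Sigma=\mathfrak{sl}(U)\otimes\Lambda A$. It suffices to note that
\[
\Lambda^3A\supset S^3(U\otimes U)\supset S_{(2,1)}U\otimes S_{(2,1)}U\supset\mathfrak{sl}(U).
\]

\emph{Cases $\tA_2$, $A_2$, $\emptyset$.} Up to $\mathcal W_0$, these arise from the previous case by replacing one or both factors by their maximal tori. Each replacement tensors $\Sigma$ with the spin module of $\SU(3)/T^2$, which has the weight $0$.

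\emph{Case $\tA_3+A_1$.} Under $\SU(4)\times\SU(2)$, $\gp_\bC=S^2_0\bC^6\oplus A\oplus A^*$ with $A=S^2\bC^4\otimes\bC^2$. The constituents $(3,2,\pm1)$ of $\Sigma(S^2_0\bC^6)$ are $E=S_{(5,2,1)}\bC^4$ and its dual. By \textbf{F4}, $\Lambda^4A\supset S_{(2,2)}(S^2\bC^4)$. This contains $E$, by the classical plethysm
\[
s_{22}[s_2]=s_{62}+s_{521}+s_{44}+s_{422}+s_{3311}.
\]
So $\Sigma\supset E\otimes E^*$, which contains both $\bC$ and $\mathfrak{sl}(4)$.

\emph{Case $2\tA_1+A_1$.} Here $\Sigma$ is the previous module tensored with the spin module of $\SU(4)/\mathrm S(\U(2)\times\U(2))$. The weight $-\alpha_0$ occurs in $\mathfrak{sl}(4)$, and $\alpha_0$ occurs in the second factor by \textbf{F5}. Apply \textbf{F2}.

\emph{Case $C_3$.} The centre of $K$ acts through the first coordinate. We have $\gp_\bC=\Lambda^2_0\bC^6\oplus A\oplus A^*$, where $A=\Lambda^3_0\bC^6\oplus\bC^6\oplus\bC$ with central weights $1,1,2$. The module $\Lambda_0^3\bC^6$ is symplectic of dimension $14$, so it lies in its own seventh exterior power. Take this constituent, the constituent $\Lambda_0^2\bC^6$ of $\Lambda\bC^6$, and $\Lambda^1\bC$. With $\Sigma(\Lambda^2_0\bC^6)$, we obtain in the four tensor factors of $\Sigma$ the occurring weights
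\[
(0,1,1,1),\qquad(-1,1,0,-1),\qquad(1,0,0,0),\qquad(0,-2,-1,0).
\]
Their sum is $0$.
\end{proof}

\subsection{The first eigenvalue of the Dirac operator}
The two symmetric cases are due to Milhorat \cite{Mil19}, and we recall the short verification. Describe a weight of $K_0$ by its values on the coroots of $\alpha_1,\dots,\alpha_4$.

For $F_4$, \textbf{F5} gives a single highest weight $\nu$, with labels $(1,1,0,0)$. For $C_4$ it gives, in the coordinates $e_i$, the weights $(7,2,1,0)$, $(6,3,2,1)$ and $(5,4,3,0)$. The last two are $\mathcal W_0$-conjugate to $\nu=(-6,3,2,1)$, with labels $(1,1,1,0)$. The first is conjugate to the dominant weight $\nu+\alpha_4$.

In Bourbaki's numbering, the weight $\sum m_i\omega_i$ of $\mathrm E_6$ restricts to the labels $(m_1+m_6,m_3+m_5,m_4,m_2)$. Its component orthogonal to $\gt_K$ has squared norm proportional to $x^2+xy+y^2$, where $x=m_1-m_6$ and $y=m_3-m_5$. For a lift of $\nu$ both are odd, so $(x,y)=(1,-1)$ gives the minimum. Proposition~\ref{red} applies with $\mu_0=\omega_1+\omega_5$ and $\mu_0=\omega_1+\omega_4+\omega_5$. It gives $c=20/9$ and $c=85/18$.

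\section{The triality spaces $\Spin(8)/K$}

The nonzero $T_K$-weights of $\gg$ are the long roots of $G_2$, with multiplicity one, and the short roots, with multiplicity three. The root system of $K$ is one of $\emptyset$, $\tA_1$, $A_1$, $\tA_2$, $\tA_1+A_1$, $G_2$. Half a root is not a weight of $G_2$, which excludes $\tA_1$ and $A_1$. In the four other cases $\Sigma$ has an invariant.

For $G_2$ and $\tA_2$ we have $\gp_\bC=A\oplus A^*$, with $A=\bC^7$ and $A=S^3\bC^3$ respectively. So $\Sigma=\Lambda A\supset\bC$. The case $\emptyset$ follows from $\tA_2$ as before.

For $\tA_1+A_1$, we have $\Sigma=\Sigma(\mathfrak g_2/\mathfrak{so}(4))\otimes\Lambda\bC^7$. The long root $\alpha$ of $K$ occurs in the first factor by \textbf{F5}, and $-\alpha$ occurs in $\mathfrak{so}(4)\subset\Lambda^2\bC^7$. By \textbf{F2}, the weight $0$ occurs in $\Sigma$. This completes the proof of Theorem~\ref{main}.

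\section{The spaces $\SU(n)/\mathrm S(\U(\mathbf a))$}

Weights are now vectors of $\bR^n$ with sum zero. The vector $\delta_K$ is a weight of $G$ exactly when the $a_j$ have equal parity. In that case all coordinates of the weights of $\Sigma$ lie in $\eta+\bZ$, and $n$ is even if $\eta=\hf$. Let $\nu=\nu(P,Q)$. Let $\mu_0$ have the entries $\nu_i+\eta$ in place $i$ and $-\nu_i-\eta$ in place $n+1-i$, for $i\leq n/2$, and middle entry $0$ if $n$ is odd.

\subsection{Highest weights of the spin representation of $K$}
We have $\Sigma=\bigotimes_{i<j}\Sigma_{ij}$, where $\Sigma_{ij}$ is the spin module of the Grassmannian formed by the blocks $i$ and $j$.

\begin{prop}
A permutation of $\mu_0$ occurs in $\Sigma$.
\end{prop}

\begin{proof}
Label the coordinates of block $i$ by the corresponding entries $x$ of $\delta_K$, so that $|x|<a_i/2$. For each pair of blocks, order the coordinates by their labels and break ties arbitrarily. By \textbf{F5} this gives a highest weight of $\Sigma_{ij}$. Its $x$-coordinate on block $i$ is $\mathrm{sign}(x)\,a_j/2$ if $|x|>a_j/2$, and $x+\epsilon^{ij}_x$ otherwise. The numbers $\epsilon_x^{ij}=-\epsilon_x^{ji}=\pm\hf$ are at our disposal.

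On each block we must now take the tensor product over $j$. By the union property in the Appendix, we may do so separately for the group $\U(2)$ of each pair of labels $\pm x$, $x>0$, and for the group $\U(1)$ of the label $0$. In each $\U(2)$ we shall make the coordinate sum zero. The sum of the spins then lies in $\eta+\bZ$. By the Clebsch--Gordan rule, the least spin in the product is the maximum of $\eta$ and of the largest spin minus the sum of the others.

\begin{itemize}
\item Suppose at least three blocks carry the label $x>0$. Order them cyclically. Put $\epsilon^{ij}_{\pm x}=\hf$ when $j$ follows $i$, and $\epsilon_{-x}^{ij}=-\epsilon_x^{ij}$ for non-adjacent blocks. Each block receives the spin $x$ twice, and other spins at most $x+\hf$. We reach $\eta$. Note that $x+\hf\leq s'/2$ here.
\item Suppose only the blocks $1$ and $2$ carry $x$. Put $\epsilon^{12}_{\pm x}=\pm\hf$. On these two blocks we reach $\max(x\pm\hf-s'/2,\,\eta)$.
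\item Suppose only block $1$ carries $x$. We reach $\max((a_2-s')/2,\,\eta)$.
\item For $x=0$, orient the complete graph on the blocks so that the in-degree and out-degree of each vertex differ by at most one. We reach $\pm\eta$.
\end{itemize}
The resulting coordinates are those of $\mu_0$.
\end{proof}

\subsection{The first eigenvalue of the Dirac operator}
Let $u$ be the decreasing rearrangement of a weight occurring in $\Sigma$. Argue as in Lemma~\ref{lowD}, without absolute values, using $\Sigma_{12}$. The vector $\delta_{G_1}-\delta^\downarrow$ begins with $a_2/2$, repeated $(a_1-a_2)/2+1$ times, and then decreases by one every two places. The other factors change each coordinate of the first two blocks by at most $s'/2$. Thus
\[
\sum_{i\leq R}u_i\geq\sum_{i\leq R}(\mu_0)_i
\]
whenever $R$ is at most the number of rows of $\nu$. It follows that the inequality holds whenever $u_R\geq\eta$. If $u_R<\eta$, all later entries are at most $-\eta$, and the inequality follows from the same argument for $-u$, since the total sum is zero. So $u\succeq\mu_0$. Proposition~\ref{red} gives $c=c(\mu_0)$, and \eqref{Phi} proves Theorem~\ref{flag}.

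\section{Appendix}

\subsection{The union property}
Let $\alpha\cup\beta$ be the partition whose rows are those of $\alpha$ and of $\beta$, so that $(\alpha\cup\beta)'=\alpha'+\beta'$. Littlewood--Richardson coefficients, with any number of factors, are unchanged when all partitions are transposed. By \textbf{F1}, the tuples of partitions with nonzero coefficient are therefore closed under $\cup$.

In particular, suppose that a weight occurs in a tensor product for $\U(a)$, and another in a tensor product for $\U(a')$ with the same number of factors. Suppose also that corresponding factors have entries in one class modulo $\bZ$. Twisting by powers of the determinant, we see that the concatenated weight occurs in the tensor product of the concatenated factors for $\U(a+a')$.

\subsection{Proof of Lemma~\ref{pair}}
For (3), put $u_i=(x_i+y_i+z_i)/2$ and $v_i=(x_i+y_i-z_i)/2$. These integers lie between $x_i$ and $y_i$. By Pieri's rule, the partition with rows $x_i,y_i$ appears in the product of $(u_i)$ and $(v_i)$. Let $u$ and $v$ be the partitions with rows $u_i$ and $v_i$. By the union property, $F\supset S_u\bC^r\otimes S_v\bC^{r*}$. By \textbf{F2}, the weight $z=(u_i-v_i)_i$ occurs.

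For $r=1$, statements (1) and (2) are clear, and (2) holds for the irreducible $\mathrm O(2)$-module labelled by the one-row partition $(z_1)$. For general $r$, fix $M$ larger than all the entries. By Howe's skew duality \cite{How}, $\Lambda(\bC^{2r}\otimes\bC^M)$ is multiplicity free under $\Sp(r)\times\mathfrak{sp}(2M,\bC)$, and also under $\mathrm O(2r)\times\mathfrak{so}(2M,\bC)$. In both cases, the module of the first factor labelled by a partition $\beta$ is paired with the module of highest weight
\[
(r-\beta'_M,\dots,r-\beta'_1).
\]
Compare this with \textbf{F4}. The module $\beta$ lies in $S_\alpha\bC^{2r}$ if and only if its partner contains the $\mathfrak{gl}(M)$-module of highest weight $(r-\alpha'_M,\dots,r-\alpha'_1)$. Both weights are additive when the values of $r$ are added and the partitions are joined by $\cup$. So \textbf{F1} reduces (1) and (2) to the case $r=1$. \qed

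\end{document}
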